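\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\CYB}{CYB}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ia}{\mathfrak{a}}

\title{Quasiclassical $R$-matrices and the PBW property\\ at numerical values of $\hbar$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

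\begin{abstract}
Let $V$ be a finite-dimensional complex vector space. Call an invertible
solution of the constant quantum Yang--Baxter equation on $V$
\emph{quasiclassical} if it lies on an irreducible component of the variety
of solutions which passes through the identity. We classify these solutions
up to degeneration, in every dimension: each of them has a common
degeneration with a Drinfeld--Jimbo $R$-matrix, twisted by a bicharacter and
acting in a sum of Weyl modules. The parameters are complex numbers, and
roots of unity are allowed.

We deduce that the quadratic algebra defined by a quasiclassical $R$-matrix
is always noetherian, and that it has the PBW property in all degrees once
it has it in degree three. We also obtain a version of Shoikhet's PBW
theorem [Sh] with a numerical $\hbar$, for the quadratic Poisson brackets
given by classical $r$-matrices. For an arbitrary quadratic bracket we do
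not settle the numerical problem.
\end{abstract}

\section{The main construction}

\subsection{}
We first recall the two Yang--Baxter equations. Let $n=\dim V$ and
$E=\End(V\otimes V)$. For $R,r\in E$ put
\begin{align*}
Y(R)&=R_{12}R_{13}R_{23}-R_{23}R_{13}R_{12},\\
\CYB(r)&=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}].
\end{align*}
Let $\mathcal Y$ be the variety of invertible $R$ with $Y(R)=0$, and let
$\mathcal C$ be the cone $\CYB(r)=0$. No unitarity, Hecke or nondegeneracy
condition is imposed. A point of $\mathcal Y$ is \emph{quasiclassical} if it
lies on an irreducible component which contains $1$. In particular, all
solutions sufficiently close to $1$ are quasiclassical.

The group $G=\GL(V)$ acts on $E$ by conjugation with $g\otimes g$. We say
that $X$ \emph{degenerates} to $X'$ if $X'\in\overline{GX}$. We use three
facts from invariant theory.
\begin{itemize}
\item[(a)] The closure $\overline{GX}$ contains exactly one closed orbit, and
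the graded algebra $B=\C[E]^G$ separates closed orbits.
\item[(b)] This closed orbit contains $\lim_{z\to0}\eta(z)X$ for some
one-parameter subgroup $\eta$ of $G$ [Bi].
\item[(c)] If a torus $T\subset G$ fixes $X$, and the orbit of $X$ under the
centralizer of $T$ is closed, then $GX$ is closed [Lun].
\end{itemize}
Write $X\sim X'$ if $X$ and $X'$ have a common degeneration. By (a), this
means that $f(X)=f(X')$ for all $f\in B$.

\subsection{The standard solutions}
A \emph{datum} $D$ consists of a semisimple Lie algebra $\s$, possibly zero,
and a faithful $n$-dimensional module $\bigoplus_{a=1}^mV(\lambda_a)$, where
$V(\lambda)$ is irreducible of highest weight $\lambda$. There are finitely
many data up to isomorphism. For each of them we fix an identification of
the module with $V$.

Let $\s_k$ be the simple ideals of $\s$. Normalize the invariant form
$(\,,)_k$ of $\s_k$ so that short roots have square length $2$, and choose
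root vectors with $(e_\beta,f_\beta)_k=1$ for the positive roots
$\beta\in\Delta_k^+$. Let $Q$ be the root lattice of $\s$, and put
$\Gamma=Q\oplus\bigoplus_a\Z\gamma_a$. Give a vector of weight
$\lambda_a-\beta$ in the $a$-th summand the degree $\gamma_a-\beta$. We get a
grading $V=\bigoplus_{\mu\in\Gamma}V_\mu$. The degrees which occur generate
$\Gamma$, because the module is faithful. Extend $(\,,)_k$ to an integral
symmetric form on $\Gamma$ by
$$
(\gamma_a,\beta)_k=(\lambda_a,\beta)_k,\qquad(\gamma_a,\gamma_b)_k=0.
$$

The \emph{standard classical solutions} are the operators
\begin{equation}\label{cl}
r=b+\sum_k\kappa_k\sum_{\beta\in\Delta_k^+}e_\beta\otimes f_\beta .
\end{equation}
Here $\kappa_k\in\C$, and $b$ is a complex bilinear form on $\Gamma$, acting
on $V_\mu\otimes V_\nu$ by $b(\mu,\nu)$, such that
\begin{equation}\label{cond}
b(\beta,\mu)+b(\mu,\beta)=\kappa_k(\beta,\mu)_k
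\qquad(\beta\in\Delta_k^+,\ \mu\in\Gamma).
\end{equation}
They form a linear subspace $L_D\subset E$. Note that $b$ determines the
$\kappa_k$.

Now replace each $V(\lambda_a)$ by the tensor product of the corresponding
Weyl modules over the quantum groups $U_{v_k}(\s_k)$, and choose a
homogeneous basis of its integral form. Let $R_k(v_k)$ be the action of the
universal $R$-matrix of $U_{v_k}(\s_k)$ on $V\otimes V$, divided by
$v_k^{(\lambda_a,\lambda_b)_k}$ on the block
$V(\lambda_a)\otimes V(\lambda_b)$. We need the following well-known
properties ([Dr1]; see [Lus, 24.1.6] for integrality).
\begin{itemize}
\item The entries of $R_k(v_k)$ are Laurent polynomials in $v_k$, and
$\prod_kR_k(v_k)\in\mathcal Y$.
\item On $V_\mu\otimes V_\nu$ it is the scalar $v_k^{(\mu,\nu)_k}$ plus a map
to $\bigoplus_{\beta>0}V_{\mu+\beta}\otimes V_{\nu-\beta}$. Here $\beta>0$
means that $\beta$ is a nonzero sum of positive roots.
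\item $R_k(e^{\hbar/2})=1+\hbar\bigl(\frac12(\,,)_k+
\sum_{\beta\in\Delta_k^+}e_\beta\otimes f_\beta\bigr)+O(\hbar^2)$.
\end{itemize}
Let $\varphi$ be a bicharacter of $\Gamma$ and $c$ a bicharacter of
$\Gamma/Q$. We let a bicharacter act on $V_\mu\otimes V_\nu$ by its value at
$(\mu,\nu)$. The triples $\tau=((v_k),\varphi,c)$ form an algebraic torus
$\T_D$. The \emph{standard quantum solutions} are
$$
R_D(\tau)=c\cdot\varphi_{21}^{-1}\Bigl(\prod_kR_k(v_k)\Bigr)\varphi,
\qquad\tau\in\T_D.
$$
They lie in $\mathcal Y$, since the equation is preserved by Reshetikhin's
twist [Re] and by rescaling the blocks. For $x\in V_\mu$, $y\in V_\nu$ we have
\begin{equation}\label{tri}
R_D(\tau)(x\otimes y)\in\chi_\tau(\mu,\nu)\,x\otimes y+
\bigoplus_{\beta>0}V_{\mu+\beta}\otimes V_{\nu-\beta},
\end{equation}
where
$\chi_\tau(\mu,\nu)=c(\mu,\nu)\varphi(\mu,\nu)\varphi(\nu,\mu)^{-1}
\prod_kv_k^{(\mu,\nu)_k}$.

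\begin{example}
For $\s=0$ we get all invertible diagonal matrices. For
$\s=\mathfrak{sl}(V)$ we get the multiples of the multiparameter
$R$-matrices of $\GL_n$.
\end{example}

\begin{lemma}
There is a subtorus $\T'_D\subset\T_D$ such that
\begin{itemize}
\item[(i)] the differential of $R_D$ at $1$ is an isomorphism
$\mathrm{Lie}\,\T'_D\to L_D$;
\item[(ii)] the map $\T_D'\to\mathrm{Spec}\,B[\det^{-1}]$ induced by $R_D$
is finite, and so has closed image.
\end{itemize}
\end{lemma}
\begin{proof}
The image of the differential on $\mathrm{Lie}\,\T_D$ consists of the
operators (\ref{cl}) for which $b-\frac12\sum\kappa_k(\,,)_k$ is the sum of
a skew form on $\Gamma$ and a form on $\Gamma/Q$. This condition is
equivalent to (\ref{cond}), so the image is $L_D$. Since $b$ determines the
$\kappa_k$, the differential has the same kernel as that of the homomorphism
of tori $\tau\mapsto\chi_\tau$. Take for $\T'_D$ a subtorus whose Lie algebra
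is a complement to this kernel. This gives (i).

The restriction of $\tau\mapsto\chi_\tau$ to $\T'_D$ has finite kernel.
Hence $\C[\T'_D]$ is finite over the subalgebra generated by the
$\chi_\tau(\mu,\nu)^{\pm1}$, where $\mu,\nu$ run over the degrees which
occur in $V$. By (\ref{tri}) these functions are eigenvalues of
$R_D(\tau)^{\pm1}$. They are therefore integral over $B[\det^{-1}]$, which
gives (ii).
\end{proof}

As $Y(1+\rho)=\CYB(\rho)+O(\rho^3)$, part (i) also shows that
$L_D\subset\mathcal C$.

\subsection{}
The torus $\T_D$ is irreducible and $R_D(1)=1$, so all standard solutions
are quasiclassical. Our main result is the converse, up to degeneration.

\begin{theorem}
For every quasiclassical $R\in\mathcal Y$ there are a datum $D$ and a point
$\tau\in\T_D$ such that $R\sim R_D(\tau)$.
\end{theorem}

Let $P$ be the flip of $V\otimes V$. The operator $PR$ defines
representations of the braid groups in the spaces $V^{\otimes d}$, and the
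trace of a braid is an element of $B[\det^{-1}]$. We obtain:

\begin{corollary}
If $R$ is quasiclassical, there is a standard solution whose braid group
representations have the same composition factors as those of $R$, for all
$d$ simultaneously. \qed
\end{corollary}

\begin{remark}
The variety $\mathcal Y$ is known completely for $n=2$ [H]. Belavin and
Drinfeld [BD] classified the non-skew quasitriangular $r$-matrices in a
simple Lie algebra, and these were quantized explicitly in [ESS]. Delorme
[De] treated reductive Manin triples, and limits of $r$-matrices were studied
in [GG]. The passage between \emph{formal} classical and quantum solutions
is due to Etingof--Kazhdan and Enriquez--Etingof, and we use it in
Section 1.6. The Theorem concerns numerical solutions on entire components,
and makes no assumption on the Lie algebra behind them. Its proof does not
use the classification of [BD].
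\end{remark}

We prove the classical analogue in Sections 1.4 and 1.5, and the Theorem
itself in Section 1.7.

\subsection{A lemma}
\begin{lemma}
Let $\g$ be a nonabelian reductive Lie algebra. Let $r\in\g\otimes\g$ satisfy
$\CYB(r)=0$, and suppose that $t=r+r_{21}$ is $\g$-invariant. Then
$r\in\p\otimes\g$ or $r\in\g\otimes\p$ for some proper parabolic subalgebra
$\p$.
\end{lemma}
\begin{proof}
Let $\g_+$ and $\g_-$ be the smallest subspaces with
$r\in\g_+\otimes\g_-$. Applying linear functionals to two of the three
factors of $\CYB(r)$, we see that $\g_+$ and $\g_-$ are subalgebras and that
$[\g_-,\g_+]\subset\g_++\g_-$. So $\g'=\g_++\g_-$ is a subalgebra too.

Suppose that neither $\g_+$ nor $\g_-$ lies in a proper parabolic subalgebra.
A subalgebra of a semisimple Lie algebra which lies in no proper parabolic
subalgebra is semisimple. Indeed, otherwise it normalizes a nonzero
subalgebra of nilpotent elements or centralizes a nonzero semisimple
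element, and in both cases it lies in a proper parabolic subalgebra
[Bou, \S10]. We apply this modulo the center of $\g$. It follows that $\g_+$,
$\g_-$ and $\g'$ are reductive and nonabelian.

Write $\rho=r-t/2=\sum_ia_i\otimes b_i\in\Lambda^2\g'$, and put
$H=\sum_i[a_i,b_i]$.

\smallskip
\emph{Step 1: $H=0$.} Put
$$
\delta(x)=[x\otimes1+1\otimes x,\rho]=[x\otimes1+1\otimes x,r],
$$
and give $(\g')^*$ the bracket dual to $\delta$. The equation $\CYB(r)=0$
says that $\xi\mapsto(\xi\otimes1)r$ is a homomorphism onto $\g_-$. The
solution $-r_{21}$ defines the same $\delta$, so
$\xi\mapsto-(1\otimes\xi)r$ is a homomorphism onto $\g_+$. Together they
embed $(\g')^*$ in $\g_-\times\g_+$. The radical of $(\g')^*$ maps into the
centers of both factors, so it is central. Thus $(\g')^*$ is reductive, and
$\tr\ad\xi=0$ for all $\xi$. On the other hand, for dual bases $x_j$, $x^j$,
$$
\tr\ad\xi=\sum_j\langle\xi\otimes x^j,\delta(x_j)\rangle
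=\sum_i\xi([b_i,a_i])-\sum_i\xi(a_i)\tr_{\g'}\ad b_i=-\xi(H).
$$

\smallskip
\emph{Step 2: $t$ is central.} Let $K$ be the Killing form of a simple ideal
of $\g'$, extended by zero to the other ideals and to the center. Put
$\Omega(x\otimes y\otimes z)=K([x,y],z)$ and
$$
S=\sum_{i,j}K([a_i,a_j],[b_i,b_j]).
$$
Since $\rho$ is skew, $\Omega$ takes the value $S$ on each of the three terms
of $\CYB(\rho)$. By the invariance of $K$, the Jacobi identity, and the skew
symmetry again,
$$
S=\sum_{i,j}K(a_i,[a_j,[b_i,b_j]])
=\sum_{i,j}K([b_j,a_i],[a_j,b_i])+K(H,H)=-S+K(H,H).
$$
Hence $\Omega(\CYB(\rho))=\frac32K(H,H)=0$. The invariance of $t$ gives
\begin{equation}\label{mod}
0=\CYB(r)=\CYB(\rho)+\tfrac14[t_{13},t_{23}].
\end{equation}
The part of $t$ in our simple ideal is $\kappa\sum_{j=1}^Ny_j\otimes y_j$,
where the $y_j$ form a $K$-orthonormal basis. Then
$$
\Omega([t_{13},t_{23}])=\kappa^2\sum_{i,j}K([y_i,y_j],[y_i,y_j])=-\kappa^2N.
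$$
So $\kappa=0$. This holds for every simple ideal. Being invariant, $t$ must
lie in the tensor square of the center of $\g'$.

\smallskip
\emph{Step 3.} By (\ref{mod}), we now have $\CYB(\rho)=0$. So the smallest
subspace $\mathfrak f$ with $\rho\in\Lambda^2\mathfrak f$ is a subalgebra,
and $\omega=\rho^{-1}$ is a nondegenerate $2$-cocycle on it. Together with
the center, $\mathfrak f$ spans $\g'$. Therefore $\mathfrak f$ is the direct
sum of $\s'=[\g',\g']\ne0$ and a central subalgebra. These two summands are
$\omega$-orthogonal by the cocycle identity. By Whitehead's lemma,
$\omega(x,y)=K_{\s'}(u,[x,y])$ on $\s'$ for some $u\in\s'$. The centralizer
of $u$ in $\s'$ is nonzero and lies in the kernel of $\omega$. This is a
contradiction.
\end{proof}

\subsection{The classical case}
\begin{proposition}
Every $r\in\mathcal C$ degenerates to an element of $L_D$ for some datum $D$.
\end{proposition}
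\begin{proof}
Let $\g\subset\End V$ be the smallest Lie subalgebra with
$r\in\g\otimes\g$, and put $t=r+r_{21}$. Adding to $\CYB(r)$ its image under
the transposition $(12)$, respectively $(23)$, we get
$$
[t_{12},r_{13}+r_{23}]=0,\qquad[r_{12}+r_{13},t_{23}]=0.
$$
So $t$ is $\g$-invariant. Choose a composition series of the $\g$-module $V$
and split it as a filtration of vector spaces. A one-parameter subgroup
contracts the operators from $\g$ to their block diagonal parts. Replacing
$r$ and $\g$ by these parts, we may assume that $V$ is a semisimple
$\g$-module. Then $\g$ is reductive, and its center acts by scalars on each
simple summand.

We claim the following, for any reductive $\g$ and any solution
$r\in\g\otimes\g$ with invariant $t$. The closure of the orbit of $r$ under
the adjoint group contains an element
\begin{equation}\label{lim}
r_0+\sum_{\beta\in\Delta^+}t_\beta,\qquad r_0\in\h\otimes\h .
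\end{equation}
Here $\h$ is a Cartan subalgebra, $\Delta^+$ is a system of positive roots,
and $t_\beta$ is the component of $t$ in $\g_\beta\otimes\g_{-\beta}$.

We use induction on $\dim\g$; the abelian case is trivial. The element
$r_{21}$ is also a solution, and the claims for $r$ and $r_{21}$ are
equivalent. So by Lemma 1.4 we may assume that $r\in\p\otimes\g$ with $\p$ a
proper parabolic subalgebra. Choose a cocharacter whose grading
$\g=\bigoplus\g^i$ has $\p=\bigoplus_{i\ge0}\g^i$, and denote the components
in $\g^i\otimes\g^j$ by upper indices. For $j<0$ we have $r^{j,i}=0$, hence
$r^{i,j}=t^{i,j}$, and this vanishes unless $i=-j$. Therefore
$$
r-\sum_{i>0}t^{i,-i}\in\p\otimes\p .
$$
So the limit of $r$ under the cocharacter exists, and equals
$\bar r=r^{0,0}+\sum_{i>0}t^{i,-i}$.

The component of $\CYB(\bar r)=0$ in $(\g^0)^{\otimes3}$ is
$\CYB(r^{0,0})=0$. Thus the induction hypothesis applies to $r^{0,0}$ and the
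Levi subalgebra $\g^0$. The corresponding Levi subgroup fixes each
$t^{i,-i}$. Finally, positive roots for $\g^0$ together with the roots of
$\bigoplus_{i>0}\g^i$ form a system of positive roots for $\g$. This proves
the claim.

Take the datum $D$ given by the action of $\s=[\g,\g]$ on the simple
summands of $V$. Then $t_\beta=\kappa_ke_\beta\otimes f_\beta$ for
$\beta\in\Delta_k^+$. The $\h$-weight of a vector is a linear function of its
degree, so $r_0$ acts by a bilinear form $b$ on $\Gamma$. Since
$r_0+(r_0)_{21}$ is the component of $t$ in $\h\otimes\h$, condition
(\ref{cond}) holds. Thus (\ref{lim}) is conjugate to an element of $L_D$.
\end{proof}

\subsection{Formal solutions}
We use the universal quantization of $r$-matrices in associative algebras,
due to Etingof and Kazhdan ([EK1, Section 5], [EK2, Section 1]; see also
[EE]). For a matrix algebra it says the following. \emph{There is a formal
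series
$$
\Phi(\rho)=\rho+\Phi_2(\rho)+\Phi_3(\rho)+\cdots,
$$
where $\Phi_d\colon E\to E$ is a $G$-equivariant homogeneous polynomial map
of degree $d$, such that $Y(1+\Phi(\hbar r))=0$ for every solution $r$ of
$\CYB(r)=0$ with entries in a commutative $\C$-algebra.}

Let $I\subset\C[E]$ be the ideal generated by the entries of $\CYB(\rho)$.
Let $\C[[E]]$ be the completion of $\C[E]$ at $0$, with maximal ideal
$\mathfrak m$. The next lemma is the argument of Enriquez and Etingof [EE],
in the form in which we need it.

\begin{lemma}
The entries of $Y(1+\Phi(\rho))$ generate the ideal $I\,\C[[E]]$.
\end{lemma}
\begin{proof}
Apply the statement above to the algebra $\C[E]/I$. It shows that all
homogeneous components of these entries lie in $I$. The quadratic components
are the entries of $\CYB(\rho)$. The components of higher degree lie in
$\mathfrak mI$, because $I$ is generated by quadrics. Now apply Nakayama's
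lemma.
\end{proof}

\subsection{The proof of Theorem 1.3}
Let $\ia_D\subset B$ be the ideal of invariants which vanish on $L_D$. It is
a homogeneous prime ideal. By Proposition 1.5, the invariants which vanish on
$\mathcal C$ form the finite intersection $\bigcap_D\ia_D$. Call $D$
\emph{essential} if $\ia_D$ is minimal among these primes. The intersection
may be taken over the essential data only.

Fix an essential $D$. Identify $\mathrm{Lie}\,\T'_D$ with $L_D$ by Lemma 1.2,
and put
$$
\rho_D(p)=\Phi^{-1}\bigl(R_D(\exp p)-1\bigr)=p+O(p^2),\qquad p\in L_D .
$$
This is a matrix with entries in $\C[[L_D]]$. By Lemma 1.6, it satisfies
$\CYB(\rho_D)=0$. We claim:
\begin{equation}\label{key}
\begin{gathered}
\text{if }g=\textstyle\sum_dg_d\text{ with }g_d\in B_d,\text{ and }g(\rho_D)=0,\\
\text{then }g_d\in\ia_D\text{ for all }d.
\end{gathered}
\end{equation}

Indeed, the kernel $\mathfrak k$ of the substitution $B\to\C[[L_D]]$,
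$u\mapsto u(\rho_D)$, is a prime ideal. It contains $\bigcap_{D'}\ia_{D'}$,
since every element of this intersection has a power in $I$. So
$\mathfrak k\supset\ia_{D'}$ for some $D'$. For $u\in B_d$ we have
\begin{equation}\label{lead}
u(\rho_D(p))=u(p)+O(p^{d+1}).
\end{equation}
Hence $\ia_{D'}\subset\ia_D$, and these ideals are equal by minimality. Thus
$\ia_D\subset\mathfrak k$. Suppose now that $d$ is the smallest index with
$g_d\notin\ia_D$. The preceding components of $g$ vanish on $\rho_D$, so by
(\ref{lead}) the series $g(\rho_D)$ starts with $g_d(p)\neq0$. This proves
(\ref{key}).

Let $f\in B$ vanish on all standard quantum solutions, and put
$g(\rho)=f(1+\Phi(\rho))$. The homogeneous components of $g$ are invariants,
and
$$
g(\rho_D(p))=f(R_D(\exp p))=0
$$
for every essential $D$. By (\ref{key}), all components of $g$ vanish on
$\mathcal C$. Hence $g\in\sqrt I\,\C[[E]]$, and $g^N\in I\,\C[[E]]$ for some
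$N$. We apply Lemma 1.6 and substitute $\Phi^{-1}$. This shows that $f^N$
lies in the ideal generated by the entries of $Y$ in the completed local
ring of $E$ at $1$. Completion is faithfully flat, so the same holds in the
local ring. Therefore $f$ vanishes on a Zariski neighbourhood of $1$ in
$\mathcal Y$, and hence on every quasiclassical solution.

Thus the image of a quasiclassical $R$ in $\mathrm{Spec}\,B[\det^{-1}]$ lies
in the closure of the image of the standard solutions. The argument used
only the vanishing of $f$ on the sets $R_D(\T'_D)$, so it lies in the closure
of the union of the images of the tori $\T'_D$. This finite union is closed
by Lemma 1.2(ii). So $R\sim R_D(\tau)$ for some $D$ and some
$\tau\in\T_D'$. \qed

\section{Applications to deformation quantization}

\subsection{A lemma}
Given a basis $x_1,\dots,x_n$ of $V$ and integers $w_1,\dots,w_n$, we give a
monomial in the $x_i$ the \emph{weight} equal to the sum of the
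corresponding $w_i$.

\begin{lemma}
Let $X$ be a quasiclassical point of $\mathcal Y$ or any point of
$\mathcal C$. There are a basis $x_i$ and weights $w_i$ such that, for all
$i>j$,
$$
X(x_i\otimes x_j)=q_{ij}\,x_i\otimes x_j+(\text{terms of weight}>w_i+w_j).
$$
In the first case all $q_{ij}$ are nonzero.
\end{lemma}
\begin{proof}
By Theorem 1.3 or Proposition 1.5, we have $X\sim X_0$ with $X_0$ standard.
It has the form (\ref{tri}), with $b$ in place of $\chi_\tau$ in the
classical case. Let $T\subset G$ be the torus which defines the
$\Gamma$-grading. The operators of the form (\ref{tri}) with the same
diagonal part as $X_0$ form an affine subspace of $E$. This subspace is fixed
pointwise by $T$, and it is stable under the centralizer
$\prod_\mu\GL(V_\mu)$ of $T$. By (c) of Section 1.1, it contains a
degeneration $X_1$ of $X_0$ with closed $G$-orbit.

By (b), after conjugating $X_1$ and $T$ we have
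$X_1=\lim_{z\to0}\eta(z)X$. Both $T$ and $\eta$ lie in the stabilizer of
$X_1$. Conjugating $T$ inside this stabilizer, we may assume that they
commute. The operator $X_1$ keeps the form (\ref{tri}) for the new grading.

Choose $h\colon\Gamma\to\Z$ additive and equal to $1$ on the simple roots.
Take a basis $x_i$ of common eigenvectors of $T$ and $\eta$. Let $\eta_i$ be
the $\eta$-weight of $x_i$, and let $h_i$ be the value of $h$ on its degree.
Order the basis so that $h_1\le\dots\le h_n$, and put
$$
w_i=N\eta_i+h_i^2,\qquad N>2\max_i h_i^2 .
$$
The operator $X-X_1$ strictly raises the $\eta$-weight, so it strictly raises
$w$. The operator $X_1$ preserves the $\eta$-weight. Its non-diagonal terms
change $(h_i,h_j)$ to $(h_i+l,h_j-l)$ with $l>0$. For $i>j$ this raises $w$
by $2l(h_i-h_j)+2l^2>0$. In the first case $q_{ij}$ is a value of the
bicharacter $\chi_\tau$, so it is nonzero.
\end{proof}

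\subsection{The PBW theorem with numerical parameters}
For $R\in\mathcal Y$, let $S_R(V)$ be the quotient of $T(V)$ by the relations
$$
x\otimes y=PR(x\otimes y),\qquad x,y\in V.
$$
For $R=1$ it is the polynomial algebra.

Drinfeld [Dr2] proved that a formal quadratic deformation of $S(V)$ which is
flat in degree three is flat in all degrees; see also [PP, Chapter 6]. For
numerical parameters this gives flatness only outside a countable union of
subvarieties, one for each degree, and these could accumulate at the
commutative point. For the algebras $S_R(V)$ there are no such exceptions.

\begin{theorem}
Let $R\in\mathcal Y$ be quasiclassical, and let $A=S_R(V)$.
\begin{itemize}
\item[(i)] There is a basis $x_i$ of $V$ such that the ordered monomials
$x_1^{a_1}\cdots x_n^{a_n}$ span $A$. The algebra $A$ is left and right
noetherian.
\item[(ii)] If $\dim A_3=\binom{n+2}3$, then these monomials form a basis of
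$A$. In this case $A$ is a Koszul domain of global dimension $n$, and it has
a filtration whose associated graded algebra is a skew polynomial ring.
\end{itemize}
\end{theorem}
\begin{proof}
Take the basis and the weights of Lemma 2.1. In $A$ we have
\begin{equation}\label{rel}
x_ix_j=q_{ij}x_jx_i+\sum_{w_k+w_l>w_i+w_j}c_{ij}^{kl}x_kx_l,
\qquad i>j,\quad q_{ij}\ne0 .
\end{equation}
Filter $A$ by giving $x_i$ the degree $M-w_i$, where $M>\max w_i$. Then
$\gr A$ is a quotient of the skew polynomial ring $\Lambda$ with relations
$x_ix_j=q_{ij}x_jx_i$, $i>j$. The ring $\Lambda$ is a noetherian domain, and
the ordered monomials form its basis. This proves (i).

The kernel of $\Lambda\to\gr A$ is homogeneous with respect to the length of
monomials. Under the assumption of (ii) it vanishes in length $3$. It then
vanishes in length $2$, as $\Lambda$ is a domain. So the relations
(\ref{rel}) span all quadratic relations of $A$, and they define $A$.

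Order the words by their filtration degree, and then lexicographically. This
is a well-ordering compatible with multiplication, and (\ref{rel}) expresses
$x_ix_j$ through smaller words. The ambiguities are the words $x_ix_jx_k$
with $i>j>k$. The two reductions of such a word are combinations of ordered
monomials which are equal in $A_3$, so they coincide. By the diamond lemma
[Be], the ordered monomials form a basis of $A$. Thus $\gr A=\Lambda$, and
$A$ is a domain. A quadratic algebra with such a basis is Koszul
[PP, Chapter 4]. Its Hilbert series is $(1-z)^{-n}$, so the Koszul dual has
Hilbert series $(1+z)^n$, and the global dimension is $n$.
\end{proof}

\begin{example}
The quantum matrix bialgebra of $R$ is $S_{R'}(V^*\otimes V)$, where the
braiding $PR'$ is the tensor product of $PR$ and its inverse transpose. The
map $R\mapsto R'$ is a morphism between the varieties of solutions, and it
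sends $1$ to $1$. So $R'$ is quasiclassical if $R$ is, and the Theorem
applies to this bialgebra as well.
\end{example}

\begin{remark}
For the usual quantized function algebras, deducing the noetherian property
from the triangular form of the $R$-matrix is a known argument; see
[BG, I.8]. Theorem 1.3 is what makes it available for every quasiclassical
$R$.
\end{remark}

\subsection{The algebras $A_\alpha$}
Let $\alpha$ be a quadratic Poisson bracket on $S(V)$. Using the Kontsevich
formality morphism [K97], Shoikhet [Sh] defines an algebra $A_\alpha$ over
$\C[[\hbar]]$ by relations
$$
x\otimes y-y\otimes x=N_\alpha(x\wedge y),\qquad
N_\alpha\colon\Lambda^2V\to\hbar\,(V\otimes V)[[\hbar]].
$$
Each coefficient of the series $N_\alpha$ is a finite sum over graphs, and so
is a $G$-equivariant polynomial in $\alpha$. By [Sh, Section 2.6], the
component of $A_\alpha$ of degree $d$ is a free $\C[[\hbar]]$-module of rank
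$\dim S^d(V)$.

We say that $\alpha$ is \emph{given by an $r$-matrix} if, for some
$r\in\mathcal C$ and all $x,y\in V$, the bracket $\{x,y\}$ is the image of
$r(x\otimes y)$ in $S^2(V)$. Every skew-symmetric $r\in\mathcal C$ gives such
a bracket, but $r$ need not be skew-symmetric.

\begin{theorem}
Let $\alpha$ be given by an $r$-matrix.
\begin{itemize}
\item[(i)] In a suitable basis, $\alpha$ degenerates to a bracket
$\{x_i,x_j\}=\lambda_{ij}x_ix_j$, and the relations of $A_\alpha$ have the
form (\ref{rel}) with coefficients in $\C[[\hbar]]$.
\item[(ii)] For every $m\geq 2$ there are relations of the form (\ref{rel}),
with coefficients algebraic in $\hbar$ and holomorphic at $0$, which agree
with those of $A_\alpha$ modulo $\hbar^m$ and have the following property.
For \emph{every} sufficiently small $\hbar\in\C$ they define a noetherian
Koszul domain in which the ordered monomials form a basis.
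\end{itemize}
\end{theorem}
\begin{proof}
By Lemma 2.1 applied to $r$, the one-parameter subgroup with weights $w_i$
contracts $\alpha$ to a bracket $\alpha_0$ of the stated form. By
equivariance it contracts $N_\alpha$ to $N_{\alpha_0}$. So
$N_\alpha-N_{\alpha_0}$ strictly raises the weight. The diagonal torus fixes
$\alpha_0$, hence $N_{\alpha_0}(x_i\wedge x_j)$ is a combination of
$x_i\otimes x_j$ and $x_j\otimes x_i$. Dividing each relation by a unit of
$\C[[\hbar]]$, we get (\ref{rel}) with $q_{ij}\in1+\hbar\C[[\hbar]]$. This
proves (i).

The ordered cubic monomials span $(A_\alpha)_3$, and their number is the rank
of this free module. So they form a basis, and all ambiguities $x_ix_jx_k$
resolve. This is a finite system of polynomial equations on the $q_{ij}$ and
$c_{ij}^{kl}$. By Artin approximation [Ar], the system has a solution in
algebraic power series which agrees with the given one modulo $\hbar^m$. For
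small $\hbar$ these series converge and $q_{ij}(\hbar)\ne0$. The diamond
lemma and the filtration from Section 2.2 now give (ii).
\end{proof}

\begin{remark}
Matviichuk, Pym and Schedler [MPS] quantize explicitly the brackets which
admit a filtered degeneration to a log symplectic toric bracket. Here the
existence of a toric degeneration is a conclusion, and there is no condition
on the rank. Stability of Poisson structures is studied in [APS].
\end{remark}

\subsection{What remains open}
One would like to know whether \emph{every} quadratic algebra close to $S(V)$
and flat in degree three is flat in all degrees. Our argument does not
decide this. It works by degenerating to a skew polynomial ring, and it does
not reach algebras such as the elliptic algebras of Sklyanin and
Feigin--Odesskii. Theorem 1.3 also says nothing about the components of
$\mathcal Y$ which do not contain the identity.

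\end{document}
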